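\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz-cd}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OO}{\mathcal O}\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\cQ}{\mathcal Q}\newcommand{\fm}{\mathfrak m}
\newcommand{\Ext}{\operatorname{Ext}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ob}{\operatorname{ob}}\newcommand{\Bl}{\operatorname{Bl}}
\title[Nine coefficients of the quintic elliptic genus]{Quot schemes on hyperplane sections and nine coefficients of the quintic elliptic genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Sheshmani proved that Donaldson--Thomas invariants of sheaves on hyperplane sections of a general quintic threefold reproduce nine coefficients of the elliptic genus of Gaiotto, Strominger and Yin. We give a short proof of this theorem. One lifting lemma identifies all fourteen moduli schemes concerned with unions of relative Quot schemes and reduced points. Their Behrend functions are signs, and their Euler characteristics are computed by hand from the classical counts of curves. The proof uses no degeneration, wall crossing, Hall algebra or torus localization.
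\end{abstract}
\maketitle

\section{Introduction}
Let $X\subset\PP^4$ be a general complex quintic threefold, with hyperplane class $H$. A stable sheaf with support in class $H$ is obtained from a divisorial sheaf $\OO_T(D)$ on a hyperplane section $T$ by removing a quotient of finite length. According to Gaiotto, Strominger and Yin \cite{GSY}, the virtual numbers of these sheaves are the Fourier coefficients of an explicit vector-valued modular form $Z^{\mathrm{GSY}}$.

Sheshmani \cite[Theorem~1.1]{S2} confirms the first nine coefficients. He obtains five from marked expanded degenerations, one by specializing a zero-cycle, and three by separate studies of moduli spaces on $X$. A Hall algebra identity supplies two of the opposite residues. We treat all these charges together on $X$. The point is that a deformation of the kernel of $R\twoheadrightarrow Q$ lifts to a deformation of the surjection, to all orders, under a first-order transversality condition. This fact controls both the divisorial sheaves and their point modifications, for either sign of $D$.

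\subsection{The invariants and the predicted values}
Let $M(d,\chi)$ be the projective moduli scheme of semistable sheaves $F$ on $X$ with
\begin{equation}\label{eq:poly}
 \chi(F(m))=\tfrac52m(m-1)+dm+\chi .
\end{equation}
These sheaves have rank zero and first Chern class $H$, and all are stable. Put $\Omega(d,\chi)=\deg[M(d,\chi)]^{\mathrm{vir}}$. In the conventions of \cite[\S1.2]{S2}, this is the coefficient $[q^x]h^{\mathrm{DT}}_{1,\mu}$ of the generating series, where
\[
 \mu=-d\bmod5,\qquad x=\frac{25}{12}+\frac{(2d-5)^2}{40}-\chi .
\]

\begin{theorem}[The nine coefficients]\label{thm:main}
For a general quintic and each of the fourteen charges in Table~\ref{tab:main}, the invariant $\Omega(d,\chi)$ equals $[q^x]Z^{\mathrm{GSY}}_\mu$.
\end{theorem}

\begin{table}[htbp]\centering\small
\caption{The charges, and the coefficients of \cite[(3.10)]{GSY}.}\label{tab:main}
\begin{tabular}{@{}rcccr@{}}\toprule
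No. & $(d,\chi)$ & $\mu$ & $x$ & $[q^x]Z^{\mathrm{GSY}}_\mu$\\\midrule
1 & $(0,5)$ & $0$ & $-55/24$ & $5$\\
2 & $(0,4)$ & $0$ & $-31/24$ & $-800$\\
3 & $(-1,4),\ (1,3)$ & $1,4$ & $-83/120$ & $8\,625$\\
4 & $(0,3)$ & $0$ & $-7/24$ & $58\,500$\\
5 & $(-2,4),\ (2,2)$ & $2,3$ & $13/120$ & $-1\,218\,500$\\
6 & $(-1,3),\ (1,2)$ & $1,4$ & $37/120$ & $-1\,138\,500$\\
7 & $(0,2)$ & $0$ & $17/24$ & $5\,817\,125$\\
8 & $(-2,3),\ (2,1)$ & $2,3$ & $133/120$ & $441\,969\,250$\\
9 & $(-1,2),\ (1,1)$ & $1,4$ & $157/120$ & $3\,777\,474\,000$\\
\bottomrule\end{tabular}\end{table}

These are all the equalities of \cite[Theorem~1.1]{S2}. That statement also records which technique of \cite{S2} produces each entry. Those techniques, and the marked summands they define, play no part here.

\subsection{The results taken from the literature}\label{sec:inputs}
Write $e$ for the compactly supported Euler characteristic. Behrend's theorem \cite[Theorem~4.18]{Beh} gives $\Omega=\int_M\nu\,de$. The function $\nu$ equals $(-1)^{\dim M}$ at a smooth point. On the critical scheme of a function on an $m$-dimensional manifold it equals $(-1)^m(1-e(\mathrm{MF}))$, where $\mathrm{MF}$ is the Milnor fiber \cite[\S1.2]{Beh}. We also use that $M$ prorepresents the deformations of each stable sheaf \cite[Theorem~4.5.1]{HL}, and that the Hilbert scheme of $n\le3$ points on a smooth threefold is smooth of dimension $3n$ (see \cite{Cheah}).

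Conics, twisted cubics and elliptic quartics are understood to be smooth. The lines, conics and twisted cubics on $X$ are finite in number and pairwise disjoint, and each has normal bundle $\OO_{\PP^1}(-1)^{\oplus2}$ \cite{Katz,JK}. The numbers of these curves and of elliptic quartics are
\[
 N_1=2875,\quad N_2=609\,250,\quad N_3=317\,206\,375,\quad N_4=3\,718\,024\,750 ;
\]
see \cite{Katz} and \cite[Theorems~1.1 and~1.3]{ES}. The last two are inputs to \cite{S2} as well.

\subsection{The moduli schemes and plan of the paper}
For a curve $C\subset X$, possibly empty, let $P_C\subset|H|$ be the linear system of sections containing $C$. It is $\PP^4$, $\PP^2$ or $\PP^1$ when $C$ is empty, a line $L$ or a conic $K$. In these three cases let
\[
 \cQ^\pm_n(C)=\{(T\in P_C,\ \OO_T(\pm C)\twoheadrightarrow Q):\ \operatorname{length}Q=n\}
\]
be the relative Quot scheme over $P_C$. The charges in Table~\ref{tab:main} are exactly those of the kernels for $0\le n\le3-\deg C$.

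\begin{theorem}[The fourteen moduli schemes]\label{thm:structure}
In each of these charges, $M(d,\chi)$ is the disjoint union of the corresponding schemes $\cQ_n^\pm(C)$, one for each $C$, and finitely many reduced points. The extra points occur only for $n=3-|d|$, and their number is
\[
 N_1(N_1-1),\qquad N_4,\qquad \binom{N_1}2+N_3\qquad\text{for }|d|=0,1,2 .
\]
The Behrend function of $\cQ_n^\pm(C)$ is the constant $(-1)^{\dim P_C}$.
\end{theorem}

Section~\ref{sec:hulls} lists the reflexive hulls, using only Serre duality and the factorization of quadrics. Section~\ref{sec:def} proves the lifting lemma and Theorem~\ref{thm:structure}. Section~\ref{sec:euler} computes the Euler characteristics, and Section~\ref{sec:sum} adds them.

Counting by curves and points on a moving hyperplane section goes back to \cite{GSY,GY}. Gholampour, Sheshmani and Thomas \cite{GST} identify incidence schemes with components of the sheaf moduli under a vanishing hypothesis, and obtain $-800$ and $8625$. For another open immersion of a Quot scheme by its kernels see \cite{Ric}. Alexandrov, Feyzbakhsh, Klemm, Pioline and Schimannek \cite{AFKPS} take a different route. They relate the invariants to stable pairs by wall crossing in the derived category, and insert Gopakumar--Vafa numbers obtained from the holomorphic anomaly equations. The much longer sequel \cite{S3} builds on \cite{S2} to treat all charges.

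We use no result of \cite{S2,S3}, but several ideas come from them. The Serre duality argument in Lemma~\ref{lem:lift} appears to first order in \cite[\S12.2]{S2}, for one point on a line hull. Orthogonality of obstructions to motions of $X$ is used for trivial hulls in \cite[Theorem~J]{S3}. The list of hulls, the determinantal model at a noncyclic quotient, the residuation of collinear triples and the reduction to a net of plane quartics occur in \cite[\S13]{S2}. What we add is the all-orders form of the lemma, a single transversality proof for all point modifications, the elementary classification, and the transposition argument that replaces charge conjugation.

\section{The reflexive hulls on hyperplane sections}\label{sec:hulls}
In our charges the hull is determined by a curve of degree at most four, or by two lines.

\subsection{Curves on a general quintic}
The pairs $(C,X)$, with $C\subset X$ a line, form an irreducible variety of the same dimension as the space of quintics, and all lines are projectively equivalent. The same holds for conics. So a projectively invariant property of the general quintic through one fixed line or conic holds for every line or conic of a general $X$. We use this without further comment.

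\begin{lemma}\label{lem:general}
No hyperplane contains both a line and a conic of $X$. Every complete intersection curve $C$ of type $(1,2,2)$ lying on $X$ is smooth and has $H^0(N_{C/X})=0$.
\end{lemma}
\begin{proof}
Disjoint pairs $(L,K)$ in a common hyperplane have $4+4+8=16$ parameters. They impose $6+11=17$ independent conditions on quintics. Indeed quintics restrict onto $H^0(\OO_K(5))$. The quadrics through $K$ have no base point on $L$, so their multiples by cubics restrict onto $H^0(\OO_L(5))$.

The complete intersections form a smooth irreducible open subscheme of the Hilbert scheme of $\PP^4$, of dimension $4+\dim\operatorname{Gr}(2,10)=20$. Quintics generate the bundle of rank $20$ with fibers $H^0(\OO_C(5))$. By Bertini, the zero scheme of a general quintic is finite and reduced, and it avoids the singular curves.
\end{proof}

\subsection{Divisorial sheaves of large Euler characteristic}
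Every $T\in|H|$ is integral, because $\operatorname{Pic}X=\mathbb ZH$. It is normal, because the Gauss map of $X$ is finite. Write $h=H|_T$; then $\omega_T=\OO_T(h)$ and $\chi(\OO_T)=5$. A pure sheaf $F$ satisfying \eqref{eq:poly} has generic length one along some $T$, and by purity it is an $\OO_T$-module. Thus the points of $M(d,\chi)$ are torsion-free sheaves of rank one on the surfaces $T$. Every such sheaf is stable, and it has a canonical sequence
\[
 0\to F\to R\to Q\to0,\qquad R=F^{\vee\vee}=\OO_T(D),\quad \deg D=d,\quad \operatorname{length}Q=\chi(R)-\chi ,
\]
with $D$ a Weil divisor. The reflexive sheaf $R$ is Cohen--Macaulay, so Serre duality and \eqref{eq:poly} give
\begin{equation}\label{eq:duality}
 h^i(D)=h^{2-i}(h-D),\qquad \chi(-D)=\chi(D+h)=\chi(D)+d .
\end{equation}

For an effective divisor $B$ put $\OO_B=\OO_T/\OO_T(-B)$, a pure one-dimensional sheaf. If $B=\sum m_iC_i$ with distinct lines or conics $C_i$, then
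\begin{equation}\label{eq:thick}
 \chi(\OO_B)\ge\sum\tfrac12m_i(m_i+1).
\end{equation}
Indeed the $C_i$ are disjoint, and $\OO_T(-jC_i)/\OO_T(-(j+1)C_i)$ is a line bundle on $C_i$. It receives a nonzero map from $\operatorname{Sym}^jN^\vee_{C_i/X}=\OO_{\PP^1}(j)^{\oplus(j+1)}$, so its Euler characteristic is at least $j+1$.

\begin{proposition}[The list of hulls]\label{prop:hulls}
The reflexive sheaves of rank one in the following ranges are the ones shown. Here $L_1\ne L_2$ are lines, $C_3$ is a twisted cubic and $C_4$ is an elliptic quartic.
\[
\begin{array}{l|lc|lc}
 \text{range}&\text{moving hull}&\chi&\text{other hulls}&\chi\\\hline
 d=0,\ \chi\ge2&\OO_T&5&\OO_T(L_1-L_2)&2\\
 d=-1,\ \chi\ge2&\OO_T(-L)&4&\OO_T(C_4-h)&2\\
 d=-2,\ \chi\ge3&\OO_T(-K)&4&\OO_T(-L_1-L_2),\ \OO_T(C_3-h)&3
\end{array}
\]
Those with $d=1,2$ and $\chi\ge1$ are the duals of the last two rows. Different divisors in the list give nonisomorphic sheaves.
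\end{proposition}
\begin{proof}
By \eqref{eq:duality} it suffices to treat $d\le0$.

\emph{Divisors of small degree.} Suppose first that $D\sim A-B$, where $A$ is zero or a line and $B$ is effective of degree at most two. After cancelling a common component, $A$ and $B$ are disjoint. Hence
\[
 \chi(D)=\chi(A)-\chi(\OO_B)=5-2\deg A-\chi(\OO_B).
\]
If $A=0$, then \eqref{eq:thick} excludes a double line, and $B$ is $0$, $L$, $K$ or $L_1+L_2$. If $A$ is a line, then $B\ne0$ and $\chi(\OO_B)\le1$, so $B$ is a line or a conic. Lemma~\ref{lem:general} excludes the conic.

\emph{The remaining divisors.} We may now assume $h^0(-D)=0$. Then $h^0(D)=0$ as well, since $d\le0$ and $D\not\sim0$. By \eqref{eq:duality},
\[
 h^0(D+h)\ge\chi(D)+d\ge1,\qquad h^0(h-D)\ge\chi(D)\ge2 .
\]
Choose an effective $C\sim D+h$. It has degree $5+d$ and lies in no plane section of $T$. It lies on two independent quadrics of the hyperplane, and
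\[
 \chi(D)=\chi(2h-C)=10-2\deg C-\chi(\OO_C).
\]
If $d=-2$, this gives $\chi(\OO_C)\le1$. By \eqref{eq:thick}, $C$ is then integral, hence a twisted cubic.

Let $d=0$ or $-1$. If the two quadrics are coprime, their intersection is a pure curve of degree four containing $C$. It equals $C$, which is an elliptic quartic by Lemma~\ref{lem:general}. Otherwise the quadrics are $l_0l_1$ and $l_0l_2$ with linear forms $l_i$. The common part $A$ of the divisors of $l_1$ and $l_2$ on $T$ is zero or a reduced line, and $C\le\operatorname{div}l_0+A$. So $D\sim A-B$ with $B$ effective of degree $\deg A-d\le2$, which is the first case. The two displayed formulas for $\chi(D)$ also give the values in the table.

\emph{Uniqueness.} An effective divisor of degree at most two is alone in its linear system, since $X$ has finitely many lines and conics. The same holds for $C_3$ and $C_4$, which are isolated in the Hilbert scheme. Thus $L_1-L_2\sim L_1'-L_2'$ forces $L_1+L_2'=L_1'+L_2$, and the ordered pair is determined. Finally $h-C_3$ and $h-C_4$ are not effective, which separates these hulls from the others.
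\end{proof}

For the hulls in the right-hand column, $T$ is determined by the linear span of the curves.

\section{Deformations of a kernel}\label{sec:def}
We apply one lemma twice: to quotients supported on curves, and then to quotients of finite length. All Ext groups are taken on $X$.

\subsection{The lifting lemma}
Let $S'\to S$ be a surjection of local Artin $\CC$-algebras with one-dimensional kernel, and let $\fm',\fm$ be the maximal ideals. For a flat deformation $G_S$ of a sheaf $G$, tensoring the sequence of $S$-modules $0\to\CC\to\fm'\to S\to\CC\to0$ with $G_S$ gives
\[
 0\to G\to\fm'\otimes_SG_S\to G_S\to G\to0 .
\]
Its Yoneda class is the usual obstruction $\ob(G_S)\in\Ext^2(G,G)$. Indeed a flat lift to $S'$ amounts to an extension of $\OO_X$-modules $0\to\fm'\otimes G_S\to G'\to G\to0$ with a compatible map to $0\to\fm G_S\to G_S\to G\to0$. An element $t\in\fm'$ acts by $y\mapsto t\otimes\bar y$, where $\bar y$ is the image of $y$ in $G_S$.

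Let $\Ext^1(G,G)^\circ$ be the subspace orthogonal to all obstruction classes under Serre duality. It is the whole of $\Ext^1(G,G)$ when $G$ is unobstructed.

\begin{lemma}[Lifting the surjection]\label{lem:lift}
Let $0\to F\to R\xrightarrow{q}Q\to0$ be an exact sequence of coherent sheaves on $X$, and suppose that
\begin{equation}\label{eq:star}
 \Ext^1(R,Q)=q\circ\Ext^1(R,R)^\circ+\Ext^1(Q,Q)^\circ\circ q .
\end{equation}
Given a flat deformation of the sequence over $S$, every flat lift $F'$ of $F_S$ to $S'$ extends to a flat lift of the sequence.
\end{lemma}
\begin{proof}
Let $V$ be the pushout of $F'\leftarrow\fm'\otimes F_S\to\fm'\otimes R_S$. The natural map $V\to R_S$ has image $F_S+\fm R_S$ and kernel $R$, and $V/F'=\fm'\otimes Q_S$. We obtain a commutative diagram with exact rows
\[
\begin{tikzcd}[row sep=1.5em]
 0\ar[r]&R\ar[r]\ar[d,equal]&\fm'\otimes R_S\ar[r]\ar[d]&R_S\ar[r]\ar[d,equal]&R\ar[r]\ar[d,"q"]&0\\
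 0\ar[r]&R\ar[r]\ar[d,"q"]&V\ar[r]\ar[d]&R_S\ar[r]\ar[d]&Q\ar[r]\ar[d,equal]&0\\
 0\ar[r]&Q\ar[r]&\fm'\otimes Q_S\ar[r]&Q_S\ar[r]&Q\ar[r]&0 .
\end{tikzcd}
\]
So the class $\theta\in\Ext^2(Q,R)$ of the middle row satisfies $\theta\circ q=\ob(R_S)$ and $q\circ\theta=\ob(Q_S)$. Since $\omega_X$ is trivial, $\Ext^2(Q,R)$ is dual to $\Ext^1(R,Q)$. Cyclicity of the trace gives
\[
 \langle\theta,q\circ\alpha\rangle=\pm\langle\ob(R_S),\alpha\rangle,\qquad
 \langle\theta,\beta\circ q\rangle=\pm\langle\ob(Q_S),\beta\rangle .
\]
By \eqref{eq:star}, $\theta=0$. Hence there is an extension $0\to V\to R'\to Q\to0$ mapping to $0\to F_S+\fm R_S\to R_S\to Q\to0$. Then $R'/(\fm'\otimes R_S)=R$, so $R'$ is a flat lift of $R_S$ containing $F'$. The quotient $R'/F'$ is flat because $F\to R$ is injective.
\end{proof}

By induction on the length of the base, \eqref{eq:star} implies that every infinitesimal deformation of $F$ is the kernel of a deformation of $q$.

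\subsection{Deformations of the hulls}
Let $C\subset T$ be a smooth curve. Near $p\in C$, in any smooth threefold containing $T$, write $I_C=(u,v)$ and let $f=au+bv$ be the equation of $T$. Then $\OO_T(-C)$ and $\OO_T(C)$ are the cokernels of
\begin{equation}\label{eq:matrix}
 \Phi=\begin{pmatrix}v&a\\-u&b\end{pmatrix}\qquad\text{and}\qquad
 \Phi=\begin{pmatrix}v&-u\\a&b\end{pmatrix},
\end{equation}
respectively. At $p\notin C$ we use the $1\times1$ matrix $\Phi=(f)$ for both. As $\det\Phi=f$, the same matrices define flat families when $T\supset C$ varies. More generally $R^\vee=\mathcal Ext^1_X(R,\OO_X(-H))$ is computed by transposing a square presentation. Such a presentation lifts to any flat deformation, so duality identifies the deformations of $R$ and of $R^\vee$.

\begin{proposition}\label{prop:defhull}
If $C$ is empty, a line or a conic, the family $\OO_T(\pm C)$ over $P_C$ is a universal deformation at each point. The other hulls in Proposition~\ref{prop:hulls} and their duals are infinitesimally rigid.
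\end{proposition}
\begin{proof}
Since $H^1(\OO_T)=0$, we have $\Ext^1(\OO_T,\OO_T)=H^0(\OO_T(h))$. This is the tangent space of the smooth scheme $|H|$, which settles $C=\varnothing$.

Let $C$ be $L$, $K$, $L_1+L_2$, $C_3$ or $C_4$, and let $q:\OO_T\to\OO_C$. As $H^0(N_{C/X})=0$, we have $\Ext^1(\OO_C,\OO_C)=H^1(\OO_C)$. So the deformations of $\OO_C$ are line bundles on the fixed curve, and they are unobstructed. In the exact sequence
\[
 0\to H^0(\OO_C(h))\to\Ext^1(\OO_T,\OO_C)\to H^1(\OO_C),
\]
the first term is $q\circ\Ext^1(\OO_T,\OO_T)$, because linear forms restrict onto $H^0(\OO_C(h))$. The subspace $\Ext^1(\OO_C,\OO_C)\circ q$ maps onto the last term. By Lemma~\ref{lem:lift}, every deformation of $\OO_T(-C)$ is the ideal of the constant curve $C$ in some $T_S\in P_C(S)$. Its Fitting ideal recovers $T_S$. Thus $P_C$ is universal for $\OO_T(-C)$, and hence for its dual and their twists. For the last three curves $P_C$ is a reduced point.

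Finally $\OO_T(L_1-L_2)$ is the kernel of $q:R=\OO_T(L_1)\to\OO_{L_2}$. Near $L_2$ the family $\OO_T(L_1)$ over $P_{L_1}$ coincides with the family $\OO_T$. So $\Ext^1(R,\OO_{L_2})=H^0(\OO_{L_2}(h))$, and this equals $q\circ\Ext^1(R,R)$ because the linear forms vanishing on $L_1$ restrict onto it. By the lemma, a deformation of the kernel comes from a surjection of $\OO_{T_S}(L_1)$ onto the constant sheaf $\OO_{L_2}\otimes S$. Then $T_S$ contains both lines, so it is constant. The surjection is unique up to a unit of $S$, and its kernel is constant too.
\end{proof}

\subsection{Point modifications}
\begin{proposition}\label{prop:quot}
Let $C$ be empty, a line or a conic, and let $n\le3-\deg C$. Taking the kernel defines an open immersion $\cQ=\cQ^\pm_n(C)\to M(d,\chi)$. The scheme $\cQ$ is smooth of dimension $\dim P_C+2n$ wherever the quotient is cyclic, and $\nu_{\cQ}=(-1)^{\dim P_C}$ everywhere.
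\end{proposition}
\begin{proof}
Write $q:R\to Q$ for a point of $\cQ$. Cyclic means that $Q\simeq\OO_Z$ for a finite subscheme $Z$.

\emph{Equations at a cyclic quotient.} Embed the surfaces $T\in P_C$ in a smooth family of threefolds $W_T$. We shall take either $W_T=X$ or the hyperplane spanned by $T$. At $p\in Z$ use the $k\times k$ presentation $\Phi$ above. There $q$ is a row vector in $\OO_{Z,p}^k$, one of whose entries is a unit and can be normalized to $1$. The nearby triples $(T,\ Z\subset W_T,\ q)$ form a manifold, since $n\le3$, and $\cQ$ is cut out in it by
\begin{equation}\label{eq:quot}
 q\,\Phi=0\quad\text{in }\bigoplus\nolimits_p\OO_{Z,p}^k .
\end{equation}
The number of variables exceeds the number of equations by $\dim P_C+2n$. So \eqref{eq:quot} has surjective differential exactly when $\cQ$ is smooth of this dimension. In particular the condition is independent of the choice of $W_T$.

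\emph{Transversality.} Take $W_T$ to be the hyperplane. Fix $C$ and let the quintic vary as $f=\sum g_im_i$, where the $m_i$ are quadrics generating the ideal sheaf of $C$ in $\PP^4$ and the $g_i$ are arbitrary cubics. At a point off $C$ some $m_i$ is a unit. At a point of $C$ write $m_i=a_iu+b_iv$ and take $(a,b)=\sum g_i(a_i,b_i)$; the values of the vectors $(a_i,b_i)$ there span $\CC^2$. Cubics restrict onto $\OO_Z$. By varying the $g_i$ we can therefore prescribe, at all $p\in Z$ at once, the variation in $\OO_{Z,p}$ of $f$ if $p\notin C$, and of $(a,b)$ if $p\in C$.

For $p\in C$ we can also move $(Z,q)$ near $p$ along a vector field $w=g\,\partial_u+g'\partial_v$, in local coordinates that include $u,v$. This changes $q\Phi$ by $q\,\partial_w\Phi$, so it varies the entries $(u,v)$ by an arbitrary pair $(g,g')$. Together these variations give $q\Psi$ for every matrix $\Psi$ over $\OO_{Z,p}$, for either matrix in \eqref{eq:matrix}. As $q$ has a unit entry, the differential of \eqref{eq:quot} is surjective when $f$ is included among the variables.

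Hence the cyclic locus of the total Quot scheme over the space of the $g_i$ is smooth of the expected dimension. By generic smoothness the same is true of its fiber for a general $X$.

\emph{The hypothesis of the lemma.} Now take $W_T=X$. The target of \eqref{eq:quot} surjects onto $\Ext^1(R,Q)=\bigoplus_p\operatorname{coker}(\Phi:Q_p^k\to Q_p^k)$. A tangent vector to the space of triples induces classes $\alpha\in\Ext^1(R,R)$ and $\beta\in\Ext^1(Q,Q)$. The derivative of $q\Phi$ along it represents the obstruction $\pm(q\circ\alpha-\beta\circ q)$ to extending $q$. By transversality these classes fill $\Ext^1(R,Q)$. The sheaf $R$ is unobstructed by Proposition~\ref{prop:defhull}. So is $\OO_Z$, since all its deformations come from the smooth Hilbert scheme. This proves \eqref{eq:star}.

\emph{A noncyclic quotient.} Here $C=L$, $n=2$ and $Q=R\otimes\CC_p=\CC_p^{\,2}$, at a point $p\in L$ with $\Phi(p)=0$. Linear forms generate $I_{L/X}$, so moving $T$ in $P_L$ varies $(a,b)(p)$ arbitrarily. Thus the four entries of $\Phi$ have independent differentials on $X\times P_L$ at $(p,T)$. It follows that $\Ext^1(R,Q)=\operatorname{Mat}_2(\CC)$ is filled by the classes $q\circ\alpha-\beta\circ q$ with $\beta$ a translation of $p$.

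A deformation of $Q$ is a triple of commuting matrices $A_1,A_2,A_3\in\mathfrak{gl}_2$, giving the action of local coordinates. The Koszul resolution gives $\Ext^i(Q,Q)=\bigwedge^iT_pX\otimes\mathfrak{gl}_2$, and the Serre pairing is wedge product followed by the matrix trace. Obstructions are the commutators of lifts of the $A_i$, so they are traceless. They are therefore orthogonal to the translations $T_pX\otimes1$, and \eqref{eq:star} holds here too.

Use the images of the two generators of $R$ as a basis of $Q$. Near this point $\cQ$ consists of the data $(T,A_1,A_2,A_3)$ with commuting $A_i$, subject to the four equations saying that the two columns of $\Phi$ map to zero in $Q$. (For noncommuting $A_i$, evaluate monomials in a fixed order.) Write $A_i=c_i\cdot1+A_i^0$ with $A^0_i\in\mathfrak{sl}_2$. On $A^0=0$ the four equations are the entries of $\Phi(c,T)$. They can thus be solved for four of the five variables $(c,T)$. What remains is
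\[
 \CC\times\{(A_i^0)\in\mathfrak{sl}_2^{\,3}:[A^0_i,A^0_j]=0\}.
\]
This is the critical scheme on $\CC^{10}$ of $\operatorname{tr}A_1^0[A_2^0,A_3^0]$, which is a nonzero multiple of the $3\times3$ determinant. The Milnor fiber has the homotopy type of $\mathrm{SL}_3(\CC)$, whose Euler characteristic is zero. Hence $\nu=1=(-1)^{\dim P_L}$.

\emph{The map to the sheaf moduli.} Lemma~\ref{lem:lift} and Proposition~\ref{prop:defhull} show that $\cQ\to M(d,\chi)$ is smooth. It is injective on points, since $F$ determines $T$ and $F\subset F^{\vee\vee}$. A tangent vector that deforms $F$ trivially fixes its Fitting support $T$. So it lies in the kernel of $\Hom(F,Q)\to\Ext^1(F,F)$. That kernel is the image of $\Hom(F,R)$, and it is zero because $\Hom(F,R)$ is spanned by the inclusion. The map is therefore \'etale and injective, hence an open immersion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
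The hull of a sheaf in one of our charges belongs to the list of Proposition~\ref{prop:hulls}. The sheaves with a moving hull, or the dual of one, form the disjoint open subschemes $\cQ_n^\pm(C)$. Each of the other hulls has the smallest Euler characteristic in its range. It occurs only for $n=3-|d|$ and with $Q=0$, and it is a reduced isolated point by Proposition~\ref{prop:defhull}. These points are indexed by ordered pairs of lines for $d=0$, by elliptic quartics for $|d|=1$, and by unordered pairs of lines and twisted cubics for $|d|=2$.
\end{proof}

\section{Euler characteristics of the Quot schemes}\label{sec:euler}
Only the underlying constructible sets matter from now on. We first remove the dependence on the sign.

\subsection{The opposite residue}
\begin{lemma}\label{lem:transpose}
For $n\le2$ one has $e(\cQ_n^+(C))=e(\cQ_n^-(C))$.
\end{lemma}
\begin{proof}
Fix $T$ and the support cycle of $Q$. It suffices to compare the quotients supported at one point $p$. Both $\OO_T(\pm C)$ are invertible at $p$ unless $p\in C$ and $\Phi(p)=0$. In that case each has a $\PP^1$ of quotients of length one, and a single noncyclic quotient of length two.

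A cyclic quotient of length two consists of a direction $[w]\in\PP(T_pX)$ and a row $q_0+\epsilon q_1$ over $\CC[\epsilon]/(\epsilon^2)$, up to units. The conditions are $q_0\ne0$ and $q_0\,\partial_w\Phi(p)=0$. For fixed $[w]$ these rows form an affine line bundle over the projectivized left kernel of $\partial_w\Phi(p)$. Its Euler characteristic is the corank of a square matrix, which transposition does not change.
\end{proof}

\subsection{The trivial hull}
\begin{proposition}\label{prop:trivial}
For $n=0,1,2,3$ the numbers $e(\cQ_n(\varnothing))$ are $5$, $-800$, $58\,500$ and $-2\,445\,625$.
\end{proposition}
\begin{proof}
The punctual Hilbert scheme of length two on a smooth threefold is $\PP^2$. That of length three is the union of a $\PP^2$ of planar fat points and an affine plane bundle over $\PP^2$ of curvilinear triples. For a smooth threefold $Y$ with $e(Y)=y$, stratifying by support gives
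\begin{equation}\label{eq:hilb}
 e(Y^{[2]})=\binom y2+3y,\qquad e(Y^{[3]})=\binom y3+3y(y-1)+6y .
\end{equation}
For $e(X)=-200$ these are $19\,500$ and $-1\,234\,000$. When $n\le2$, the fibers of $\cQ_n(\varnothing)\to X^{[n]}$ are $\PP^{4-n}$, which gives the first three values.

For $n=3$ the fiber is $\PP^2$ over a collinear triple and $\PP^1$ otherwise. On a line $\ell\not\subset X$, the triples in the degree-five divisor $X\cap\ell$ correspond to their residual pairs. On a line in $X$ the triples form $\PP^3$ and the pairs form $\PP^2$. Every point of $X^{[2]}$ spans a unique line, so the collinear triples have Euler characteristic $e(X^{[2]})+N_1$. The total is $2(-1\,234\,000)+19\,500+2875$.
\end{proof}

\subsection{Lines and conics}
Let $C$ be a line or a conic, and let $Y=\Bl_CX$ have exceptional divisor $E$. Then $e(Y)=-198$. For $T\in P_C$ let $T'\in|H-E|$ be the pullback of $T$ minus $E$. For a line $L$, projection from $L$ defines $\rho:Y\to\PP^2$. Its fibers are the plane quartics residual to $L$, and the divisors $T'$ are the inverse images of the lines of $\PP^2$. The following count is due to Vainsencher (see \cite[\S1.1]{ES}). We include a proof.

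\begin{lemma}[The net of residual quartics]\label{lem:binodal}
Each singular fiber of $\rho$ has exactly one node, two nodes or one cusp as its singularities. There are $1185$ fibers with two nodes.
\end{lemma}
\begin{proof}
Outside codimension three, every singular plane quartic is of one of these types, and quartics deform these singularities versally. Along the three strata the discriminant is respectively smooth, a transverse union of two branches, and transversally a cusp. The quintics through $L$ cut out all residual quartics on each plane through $L$. By Bertini, the family $\rho$ is transverse to the three strata and misses the rest. So its discriminant curve in $\PP^2$ has $\delta$ nodes and $\kappa$ cusps, corresponding to the binodal and the cuspidal fibers. Its normalization is the curve $\Sigma$ of singular points of fibers.

On the $\PP^2$-bundle $\Bl_L\PP^4\to\PP^2$ let $\xi$ be the pullback of the class of a line. Then $H^4=H^3\xi=H^2\xi^2=1$ and $\xi^3=0$. The canonical class is $-3H-2\xi$, the divisor $Y$ has class $4H+\xi$, and the three fiber coordinates have classes $H,H,H-\xi$. The three partial derivatives of the equation of $Y$ cut out $\Sigma$, so
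\[
 [\Sigma]=(3H+\xi)^2(3H+2\xi),\qquad H\Sigma=78,\qquad \xi\Sigma=63 .
\]
By adjunction $-e(\Sigma)=(6H+2\xi)\Sigma=594$. A smooth fiber has Euler characteristic $-4$; a node adds one and a cusp adds two. Thus $-198=e(Y)=-12+e(\Sigma)+\kappa$, and $\kappa=408$. The genus formula for the discriminant, of degree $63$, reads $594=63\cdot60-2\delta-2\kappa$. Hence $\delta=1185$.
\end{proof}

\begin{proposition}\label{prop:curves}
One has $e(\cQ^\pm_1(K))=-198$, $e(\cQ^\pm_1(L))=-396$ and $e(\cQ^\pm_2(L))=20\,678$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:transpose} we may take the sign $-$. Since $Y=\PP(I_{C/X})$, a cyclic quotient of $I_{C/X}$ of length $n$ is the same as a subscheme $\zeta\subset Y$ of length $n$ that embeds in $X$. The quotient factors through $\OO_T(-C)$ exactly when $\zeta\subset T'$.

\emph{One point.} Here $\cQ_1^-(C)=\{(y,T):y\in T'\}$. For a line this is a $\PP^1$-bundle over $Y$. For a conic it is the total space of a pencil, with Euler characteristic $e(Y)+e(B)$, where $B$ is the base scheme. This total space is a smooth threefold by Proposition~\ref{prop:quot}, so every member of the pencil is smooth along $B$. Thus $B$ is a smooth curve. From $H^3=5$, $H^2E=0$, $HE^2=-2$ and $E^3=2$ we get
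\[
 -e(B)=(2H-E)(H-E)^2=10-8-2=0 .
\]

\emph{Two points on a line hull.} Let $J=\{(\zeta,T)\in Y^{[2]}\times P_L:\zeta\subset T'\}$. The fiber over $\zeta$ is $\PP^1$ if $\zeta$ lies in a fiber of $\rho$, and a point otherwise. Hence
\[
 e(J)=e(Y^{[2]})+\int_{\PP^2}e(\Gamma^{[2]})\,de ,
\]
where $\Gamma$ runs over the fibers. The first term is $19\,107$ by \eqref{eq:hilb}. If $\Gamma$ has $s$ singular points, then $e(\Gamma^{[2]})=\binom{e(\Gamma)+1}2+s$. This gives
\[
\begin{array}{c|cccc}
 \Gamma&\text{smooth}&\text{one node}&\text{cusp}&\text{two nodes}\\\hline
 e(\Gamma)&-4&-3&-2&-2\\
 e(\Gamma^{[2]})&6&4&2&3
\end{array}
\]
So $e(\Gamma^{[2]})=-2e(\Gamma)-2$, with an extra $1$ for a binodal fiber. By Lemma~\ref{lem:binodal} the integral is $-2e(Y)-6+1185=1575$.

It remains to remove the pairs in which $\zeta$ lies in an exceptional line $E_p$, $p\in L$, and to add the noncyclic quotients. As $T'\cdot E_p=1$, such a $\zeta$ lies in $T'$ exactly when $E_p\subset T'$, that is, when $\Phi(p)=0$. For each $p$ this happens only for the tangent section at $p$. There a $\PP^2$ of subschemes $\zeta$ is replaced by one noncyclic quotient. Therefore
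\[
 e(\cQ_2^-(L))=19\,107+1575-2e(L)=20\,678 .\qedhere
\]
\end{proof}

\section{Comparison with the elliptic genus}\label{sec:sum}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:structure}, the Behrend function is $-1$ on the conic components and $+1$ on all the others. We have $\cQ_0^\pm(C)=P_C$. Propositions~\ref{prop:trivial} and~\ref{prop:curves} give
\begin{align*}
 \Omega(0,5)&=5,\qquad \Omega(0,4)=-800,\qquad \Omega(0,3)=58\,500,\\
 \Omega(0,2)&=-2\,445\,625+N_1(N_1-1)=5\,817\,125,\\
 \Omega(-1,4)=\Omega(1,3)&=3N_1=8\,625,\\
 \Omega(-1,3)=\Omega(1,2)&=-396N_1=-1\,138\,500,\\
 \Omega(-1,2)=\Omega(1,1)&=20\,678N_1+N_4=3\,777\,474\,000,\\
 \Omega(-2,4)=\Omega(2,2)&=-2N_2=-1\,218\,500,\\
 \Omega(-2,3)=\Omega(2,1)&=198N_2+\tbinom{N_1}2+N_3=441\,969\,250 .
\end{align*}
These are the entries of Table~\ref{tab:main}.
\end{proof}

\subsection*{AI use declaration}
This paper was written by an AI system.

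\begin{thebibliography}{99}
\bibitem{AFKPS} S.~Alexandrov, S.~Feyzbakhsh, A.~Klemm, B.~Pioline and T.~Schimannek, \emph{Quantum geometry, stability and modularity}, Commun. Number Theory Phys. \textbf{18} (2024), 49--151.
\bibitem{Beh} K.~Behrend, \emph{Donaldson--Thomas type invariants via microlocal geometry}, Ann. of Math. \textbf{170} (2009), 1307--1338.
\bibitem{Cheah} J.~Cheah, \emph{Cellular decompositions for nested Hilbert schemes of points}, Pacific J. Math. \textbf{183} (1998), 39--90.
\bibitem{ES} G.~Ellingsrud and S.~A.~Str{\o}mme, \emph{Bott's formula and enumerative geometry}, J. Amer. Math. Soc. \textbf{9} (1996), 175--193.
\bibitem{GSY} D.~Gaiotto, A.~Strominger and X.~Yin, \emph{The M5-brane elliptic genus: modularity and BPS states}, JHEP \textbf{08} (2007), 070.
\bibitem{GY} D.~Gaiotto and X.~Yin, \emph{Examples of M5-brane elliptic genera}, JHEP \textbf{11} (2007), 004.
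\bibitem{GST} A.~Gholampour, A.~Sheshmani and R.~P.~Thomas, \emph{Counting curves on surfaces in Calabi--Yau 3-folds}, Math. Ann. \textbf{360} (2014), 67--78.
\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem{JK} T.~Johnsen and S.~L.~Kleiman, \emph{Rational curves of degree at most 9 on a general quintic threefold}, Comm. Algebra \textbf{24} (1996), 2721--2753.
\bibitem{Katz} S.~Katz, \emph{On the finiteness of rational curves on quintic threefolds}, Compositio Math. \textbf{60} (1986), 151--162.
\bibitem{Ric} A.~T.~Ricolfi, \emph{Virtual classes and virtual motives of Quot schemes on threefolds}, arXiv:1906.02557.
\bibitem{S2} A.~Sheshmani, \emph{Surface sheaves on the quintic II. Donaldson--Thomas invariants and the M5-brane modified elliptic genus in string theory}, arXiv:2611.26217, also listed as \emph{Surface sheaves on Calabi--Yau threefolds II}. Numbering follows the version of 17 November 2026.
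\bibitem{S3} A.~Sheshmani, \emph{Surface sheaves on Calabi--Yau threefolds III. Behrend weights on singular sections and the period identity}, arXiv:2612.11202.
\end{thebibliography}
\end{document}
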